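\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Murmurations of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geqslant 2$ be even and let $h$ be a holomorphic or Maass newform with trivial character. We prove that the degree four $L$-functions $L(s,f\otimes h)$, with $f$ a newform of weight $k$ and level $q\asymp Q$, exhibit murmurations. The harmonic average of their $p$-th coefficients, multiplied by $\sqrt p$ and averaged smoothly over primes, converges to an explicit function of $p/Q^2$. This function passes from $0$ to $-\frac12$, the two values predicted by symplectic symmetry. The results are unconditional. They are obtained from a first moment computation in which the level is switched, together with a zero density estimate that rests on subconvexity.
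\end{abstract}

\maketitle

\section{Introduction}

When the $p$-th Dirichlet coefficient is averaged over a family of $L$-functions with a given root number and with conductor of size $X$, one often sees an oscillating function of $p/X$. These \emph{murmurations} were discovered for elliptic curves by He, Lee, Oliver and Pozdnyakov \cite{HLOP}, and their scale invariance was observed by Sutherland \cite{Sut}. Sarnak \cite{Sar} formulated the phenomenon for general families. He explained that it describes the transition, at primes of the size of the conductor, between the two regimes of the Katz--Sarnak density conjecture. For a given family, the problem is to prove that a murmuration function exists and to find it.

This has been done by Zubrilina \cite{Zub} for holomorphic newforms in the level aspect. Other families, some of them under the generalized Riemann hypothesis (GRH), include Dirichlet characters \cite{LOP}, modular forms in the weight aspect \cite{BBLL, KL}, Maass forms \cite{BLLSZ}, quadratic twists of a modular form \cite{QT} and automorphic representations of $\PGL(n)$ \cite{GLn}. See \cite{SS} for elliptic curves ordered by height, \cite{Cow} for an approach through the ratios conjectures, and \cite{LD} for a survey.

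Here we consider the convolutions $L(s,f\otimes h)$, with $h$ fixed and $f$ of growing level $q$. This is a basic example of a family with symplectic symmetry; see \cite{DM}, and see \cite{Sha} for low-lying zeros when both forms vary. As far as we know, no murmuration has been established for a family of $\GL(2)\times\GL(2)$ convolutions of cusp forms, even under GRH. The conductor is of size $q^2$, so one needs the average of $\lambda_f(p)$ for $p\asymp q^2$, far beyond the range $p\asymp q$ of \cite{Zub}. The Petersson formula then leads to sums of $\lambda_h(p)S(1,p;cq)$ over primes, with a modulus as large as $\sqrt p$. The expected main term is slightly smaller than the bound which GRH gives for these sums.

We solve the problem for this family, counted with harmonic weights, for every $h$ with trivial character and without any hypothesis. The main term is found by applying the Kuznetsov formula to the sum over the level. This device goes back to Deshouillers and Iwaniec \cite[\S 8]{DI}. Baluyot, Chandee and Li \cite{BCL} used it, under GRH, to study the low-lying zeros of $L(s,f)$. In our situation $h$ itself occurs in the dual spectrum, and the murmuration comes from the pole of $L(s,h\otimes h)$. Most of the work goes into removing the oldforms without GRH.

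\section{Statement of results}\label{sec: results}

Fix an even integer $k\geqslant 2$. Let $H^\star_k(q)$ be the set of newforms of weight $k$, level $q$ and trivial character. Their Hecke eigenvalues are normalized so that $|\lambda_f(p)|\leqslant 2$, and their harmonic weights are
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\Big(\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy\Big)^{-1}.
\]
Fix a non-negative, non-zero function $\Psi\in C_c^\infty(0,\infty)$, with Mellin transform $\widetilde\Psi(s)=\int_0^\infty\Psi(x)x^{s-1}dx$. Put
\begin{equation}\label{eq: K}
\K(n)=\sum_{q\geqslant1}\Psi\Big(\frac qQ\Big)\sum_{f\in H_k^\star(q)}\omega_f\lambda_f(n).
\end{equation}
All levels are included.

Let $h$ be a holomorphic or Maass cuspidal newform of any level $q_h$ with trivial character. Let $t_h$ be its spectral parameter, with the convention that $it_h=(\kappa-1)/2$ if $h$ is holomorphic of weight $\kappa$. For $(q,q_h)=1$ the function $L(s,f\otimes h)$ has conductor $(qq_h)^2$ and root number $1$. For $p\nmid q_h$ its $p$-th coefficient is $\lambda_f(p)\lambda_h(p)$. The average to be studied is therefore
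\[
\mathcal A_h(p;Q)=\sqrt p\,\lambda_h(p)\frac{\K(p)}{\K(1)}.
\]

To describe its limit, set
\begin{equation}\label{eq: gamma}
\gamma_h(s)=\prod_\pm\frac{\Gamma\big(\frac{k-1+s}2\pm it_h\big)}{\Gamma\big(\frac{k+1-s}2\pm it_h\big)},
\qquad
H_h(s)=\frac{L(2-s,\Sym^2h)\,A_h(s)}{\zeta(1+s)\,L(1,\Sym^2h)}.
\end{equation}
Here $A_h(s)$ is the Euler product written out in \eqref{eq: Hp} and \eqref{eq: A}. It converges absolutely for $0\leqslant\Re s\leqslant\frac65$, and $A_h(1)>0$. Define
\begin{equation}\label{eq: M}
M_h(y)=\frac1{4\pi i}\int_{(1/2)}\frac{\widetilde\Psi(s)H_h(s)}{\widetilde\Psi(1)H_h(1)}\,\gamma_h(s)\,\zeta(s)\,\big(4\pi^2\sqrt y\big)^{1-s}\,ds .
\end{equation}

Our main result is proved in \S\ref{sec: proof}.

\begin{thm}\label{thm: main}
For every $\Phi\in C_c^\infty(0,\infty)$ we have
\[
\lim_{Q\to\infty}\frac1{Q^2}\sum_p\Phi\Big(\frac p{Q^2}\Big)\mathcal A_h(p;Q)\log p=\int_0^\infty\Phi(y)M_h(y)\,dy .
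\]
\end{thm}

In a symplectic family with conductors of size $X$, the density conjecture predicts that $\sqrt p$ times the $p$-th coefficient has mean $0$ for $p\approx X^a$ with $a<1$, and mean $-\frac12$ for $a>1$. The function $M_h$ joins these two values.

\begin{thm}\label{thm: transition}
The function $M_h$ is smooth on $(0,\infty)$. For every $\eps>0$,
\[
M_h(y)=O\big(y^{\frac12-\eps}\big)\quad(y\to0),\qquad M_h(y)=-\tfrac12+O\big(y^{-\frac1{10}}\big)\quad(y\to\infty).
\]
\end{thm}

\begin{rem}
(1) Weight $k=2$ is allowed. If $h$ is attached to an elliptic curve $E/\mathbb Q$, then $\mathcal A_h(p;Q)$ is the average of $a_p(E)\lambda_f(p)$.

(2) The function $\K(p)$ is built from holomorphic forms of one weight and does not depend on $h$. By the two theorems, at the scale $p\asymp Q^2$ it correlates with the Hecke eigenvalues of \emph{every} cusp form on $\PGL(2)$, Maass forms included.

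(3) As in \cite{KL}, we use harmonic weights, and we do not remove them. As in \cite{BBLL, KL}, the primes are averaged over a range comparable with the conductor. We claim no rate of convergence.
\end{rem}

\section{Sketch of the murmuration in a simplified case}

This section is heuristic and is not used later. Let $N=Q^2$ and $p=yN$. Suppose first that there were no oldforms. The Petersson formula would give
\[
\K(p)=2\pi i^k\sum_{c}\sum_q\Psi\Big(\frac qQ\Big)\frac{S(1,p;cq)}{cq}J_{k-1}\Big(\frac{4\pi\sqrt p}{cq}\Big),
\]
where $c$ is essentially bounded. The inner sum is a smooth sum of Kloosterman sums for $\Gamma_0(c)$. The Kuznetsov formula turns it into a spectral sum, so that
\begin{equation}\label{eq: sketch}
\K(p)\approx\sum_gW_g(y)\lambda_g(p),
\end{equation}
with $g$ running over forms of essentially bounded conductor. Multiply by $\lambda_h(p)$ and sum over $p$. By the prime number theorem for $L(s,g\otimes h)$, only $g=h$ survives.

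Sieving out the oldforms replaces $q$ by $q/l$, with a coefficient close to $\mu(l)/l$. Under GRH one could discard all $l>Q^\eps$. Unconditionally we must keep every $l\ll Q$. The $l$-th term has two spectral expansions: the original one, over forms of level $Q/l$, and the dual one, over forms of conductor about $l$. We use the first for $l>Q^{1/2}$ and the second for $l\leqslant Q^{1/2}$. This gives \eqref{eq: sketch} again, but now the conductor $R$ of $g$ can be as large as $Q^{1/2}=N^{1/4}$, and $W_g$ is of size at most about $1/R$.

There are about $R^2$ forms of conductor about $R$. A zero of $L(s,g\otimes h)$ with real part $\sigma$ contributes $N^{\sigma-1}/R$ to the average over primes. So we need the total number of such zeros to be smaller than $R^{1+4(1-\sigma)}$ by a power of $R$. The large sieve at each level, combined with the convexity bound, gives exactly this exponent. Subconvexity provides a saving when $\sigma$ is bounded away from $1$, and a theorem of Humphries and Thorner provides one near $1$.

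\section{Preliminaries}

Implied constants may depend on $k,h,\Psi,\Phi$ and $\eps$, where $\eps>0$ is arbitrarily small and may change from line to line. We write $\sigma=\Re s$.

\subsection{Automorphic forms}

The letter $g$ denotes an element of the generic automorphic spectrum of $\PGL(2)$ over $\mathbb Q$. Thus $g$ is a holomorphic newform, a Maass newform, or the Eisenstein series attached to a primitive character $\chi$ modulo $r$ and a real number $t$. In the last case
\[
q_g=r^2,\qquad t_g=t,\qquad\lambda_g(p)=\chi(p)p^{it}+\overline\chi(p)p^{-it}.
\]
We write $dg$ for the counting measure on cusp forms, together with $\sum_\chi dt/2\pi$ on Eisenstein series. Put
\[
C_g=q_g(1+|t_g|)^2,\qquad\F(R)=\{g\text{ cuspidal}:\ C_g\leqslant R,\ g\ne h\}.
\]
Let $\theta_g=|\Im t_g|$ if $g$ is a Maass form, and $\theta_g=0$ otherwise. The exponent $\theta=\frac7{64}$ is admissible towards the Ramanujan conjecture at all places \cite{KS, BB}. In particular $\theta_g\leqslant\theta$.

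Let $\mathcal L_g=L(1,\Sym^2g)$ for cusp forms. For Eisenstein series let $\mathcal L_g=|L(1+2it,\chi^2)|^2$, formed with the primitive character inducing $\chi^2$. By \cite{HL} and Siegel's theorem, $\mathcal L_g^{-1}\ll C_g^\eps$. For cusp forms also $\mathcal L_g\ll C_g^\eps$ \cite[Chapter 8]{Iw}.

The spectral large sieve \cite[Theorem 2]{DI} therefore gives, for each $q\leqslant R$,
\begin{equation}\label{eq: LS}
\sum_{\substack{g\text{ cuspidal}\\ q_g=q,\ C_g\leqslant R}}\Big|\sum_{n\leqslant X}a_n\lambda_g(n)\Big|^2\ll(RX)^\eps(R+X)\sum_{n\leqslant X}|a_n|^2 .
\end{equation}
In particular the outer sum has $O(R^{1+\eps})$ terms. By \cite[Theorem 11.7]{Iw}, there are $O(q^{1-4\alpha+\eps})$ forms of level $q$ with $\theta_g\geqslant\alpha>0$. Hence
\begin{equation}\label{eq: count}
\sum_{g\in\F(R)}R^{2\theta_g}\ll R^{2+\eps}.
\end{equation}

\subsection{The Petersson and Kuznetsov formulas}

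We need both formulas with the oldforms grouped according to $g$. For a prime $p$, let $a=v_p(q_g)$ and $L_p=L_p(1,\Sym^2g)$. For $v,j\geqslant0$ put $\xi_p(v,j)=0$ if $v<a$, and otherwise
\[
\xi_p(v,j)=\begin{cases}
\lambda_g(p^{2j}),&v=0,\\
L_p\big((1-p^{-2})\lambda_g(p^{2j})-\mathbf 1_{a=0}(1-p^{-1})\lambda_g(p)\lambda_g(p^{2j-1})\big),&v=1,\\
L_p\mathbf 1_{j=0},&v\geqslant2.
\end{cases}
\]
Here $\lambda_g(p^{-1})=0$. For positive integers $d,e$ define
\[
\rho_g(d,e)=\frac1{d\mathcal L_g}\prod_p\xi_p\big(v_p(d),v_p(e)\big).
\]
This vanishes unless $q_g\mid d$. Since $\xi_p(v,j)\ll(j+1)p^{2\theta j}$, we have
\begin{equation}\label{eq: rho bound}
\rho_g(d,e)\ll(C_gde)^\eps e^{2\theta}d^{-1}.
\end{equation}
For holomorphic $g$ the factor $e^{2\theta}$ can be omitted, by Deligne's bound.

Let $\mathcal J_g(x)=2\pi i^\kappa J_{\kappa-1}(x)$ if $g$ is holomorphic of weight $\kappa$, and otherwise let
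\[
\mathcal J_g(x)=\frac{\pi i}{\sinh\pi t_g}\big(J_{2it_g}(x)-J_{-2it_g}(x)\big).
\]
From now on $f$ denotes a holomorphic newform of weight $k$ and arbitrary level.

\begin{lem}\label{lem: trace}
We have $\omega_f=\frac{2\pi^2}{k-1}\rho_f(q_f,1)$. If $(n,d)=1$, then
\begin{equation}\label{eq: Petersson}
\begin{split}
\Delta_d(e^2,n)&:=\frac{2\pi^2}{k-1}\sum_f\rho_f(d,e)\lambda_f(n)\\
&=\mathbf 1_{n=e^2}+2\pi i^k\sum_{c\geqslant1}\frac{S(e^2,n;cd)}{cd}J_{k-1}\Big(\frac{4\pi e\sqrt n}{cd}\Big),
\end{split}
\end{equation}
and for $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq: Kuznetsov}
\sum_{c\geqslant1}\frac{S(e^2,n;cd)}{cd}\phi\Big(\frac{4\pi e\sqrt n}{cd}\Big)=\int\rho_g(d,e)\lambda_g(n)\int_0^\infty\mathcal J_g(x)\phi(x)\frac{dx}x\,dg .
\end{equation}
\end{lem}

\begin{proof}
These are the usual formulas \cite[Proposition 14.5, Theorem 16.5]{IK}. We only have to sum over an orthonormal basis of the forms of level $d$ belonging to $g$.

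Let $p^v\Vert d$ with $v\geqslant\max(a,1)$. Identify a local vector whose normalized Fourier coefficients are $c(p^i)$ with the power series $\sum_ic(p^i)p^{-i/2}X^i$ in the Hardy space $H^2$ of the unit disc. The new vector is $1/\Pi(X)$, where
\[
\Pi(X)=1-\lambda_g(p)p^{-1/2}X+\mathbf 1_{a=0}\,p^{-1}X^2
\]
has degree $\max(2-a,0)$. By newform theory, the vectors of level $p^v$ form the space $\mathcal V_v=\{P/\Pi:\deg P\leqslant v-a\}$.

By the Rankin--Selberg formula for the norm \cite[\S2.2]{MV}, which covers Eisenstein series as well, a form on $\Gamma_0(d)$ with local components $w_p$ has squared norm
\[
d\,\mathcal L_g\prod_{p\mid d}L_p^{-1}\|w_p\|_{H^2}^2
\]
times an archimedean factor. That factor is the same as in level one, and it produces the constants in the statement. The local sum over an orthonormal basis is therefore $L_pp^j$ times the coefficient of $X^{2j}$ in the orthogonal projection of $1$ to $\mathcal V_v$, where $j=v_p(e)$.

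If $v\geqslant2$, then $1\in\mathcal V_v$. If $v=1$, then $\mathcal V_1$ is the orthogonal complement of $\mathcal BH^2$, where $\mathcal B(X)=X^{\deg\Pi}\Pi(1/X)/\Pi(X)$ is a Blaschke product. The projection of $1$ is then
\[
1-\mathcal B(0)\mathcal B(X)=\frac{1-p^{-2}-\mathbf 1_{a=0}(1-p^{-1})\lambda_g(p)p^{-1/2}X}{\Pi(X)}.
\]
In both cases the local sum is $\xi_p(v,j)$. The primes not dividing $d$ contribute Hecke eigenvalues.
\end{proof}

\subsection{A sieve for newforms}

Let $b(l,e,m)$ be the multiplicative function of three variables whose only non-zero values at powers of $p$ are $b(1,1,1)=1$ and
\begin{gather*}
b(p,p^j,1)=-p^{-1-j}\quad(j\geqslant0),\qquad b(p,p^j,p)=p^{-1-j}\quad(j\geqslant1),\\
b(p,1,p^2)=-b(p,1,p)=\frac1{p(p^2-1)}.
\end{gather*}
On its support $l$ is squarefree, $e\mid l^\infty$ and $m\mid l^2$. All sums over $l,e,m$ are restricted in this way. Write $m=m_1m_2$ with $m_1\mid\operatorname{rad}(e)$ and $(m_2,e)=1$. Then $|b(l,e,m)|\leqslant\zeta(2)/(lem_2)$. So for every $q\geqslant1$,
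\begin{equation}\label{eq: b bound}
\sum_m|b(l,e,m)|\,(q,m)\ll\frac{l^\eps(q,\operatorname{rad}(e))}{le}.
\end{equation}

The next lemma is a form of Ng's formula; see \cite[\S2]{BCL}.

\begin{lem}\label{lem: sieve}
For every $f$ and every $q\geqslant1$,
\[
\sum_{ld=q}\sum_e\sum_{m\mid d}b(l,e,m)\rho_f(d,e)=\mathbf 1_{q=q_f}\,\rho_f(q_f,1).
\]
\end{lem}

\begin{proof}
After multiplication by $\mathcal L_f$, both sides factor over primes. Let $v=v_p(q)$. The case $v=0$ is clear. For $v\geqslant1$ the local factor on the left is $p^{-v}(\xi_p(v,0)-\Sigma_v)$, where
\[
\Sigma_1=\sum_{j\geqslant0}\frac{\xi_p(0,j)}{p^j},\qquad\Sigma_2=\frac{\xi_p(1,0)}{1-p^{-2}},\qquad\Sigma_v=\xi_p(v-1,0)\quad(v\geqslant3).
\]
If $a=0$, then $\sum_j\lambda_f(p^{2j})p^{-j}=(1-p^{-2})L_p$. It follows that $\Sigma_v=\mathbf 1_{a<v}\,\xi_p(v,0)$ in all three cases.
\end{proof}

Consequently, if $n=1$, or if $n$ is a prime exceeding every level in \eqref{eq: K}, then
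\begin{equation}\label{eq: K sieved}
\K(n)=\sum_{l,e,m}b(l,e,m)\sum_{d\equiv0\,(m)}\Psi\Big(\frac{ld}Q\Big)\Delta_d(e^2,n).
\end{equation}
Weil's bound and $|J_{k-1}(x)|\leqslant x^{3/4}$ give $\Delta_d(e^2,1)=\mathbf 1_{e=1}+O(e^{3/4}d^{-5/4+\eps})$. Using \eqref{eq: b bound}, we find
\begin{equation}\label{eq: mass}
\K(1)=\mathfrak m\,\widetilde\Psi(1)Q+O(Q^\eps),
\end{equation}
where
\[
\mathfrak m=\sum_{l,m}\frac{b(l,1,m)}{lm}=\prod_p\Big(1-\frac1{p^2}-\frac1{p^4(p+1)}\Big).
\]

\subsection{Dirichlet series over the level}\label{sec: series}

Put
\[
E_p(s;i,j)=p^{-i}(1-p^{s-1})\sum_{v\geqslant0}\xi_p(i+v,j)\,p^{v(s-1)}.
\]
This is a polynomial in $p^{s-1}$, because $\xi_p(v,j)$ is constant for $v\geqslant\max(a,2)$. For $\sigma<0$ we have
\begin{equation}\label{eq: E}
\sum_{c\geqslant1}\rho_g(cm,e)c^s=\zeta(1-s)E_g(s;m,e),
\end{equation}
where $E_g(s;m,e)=\mathcal L_g^{-1}\prod_pE_p(s;v_p(m),v_p(e))$.

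\begin{lem}\label{lem: E}
The function $E_g(s;m,e)$ is holomorphic for $\sigma\leqslant\frac12$. For $X\geqslant1$ and $-1\leqslant\sigma\leqslant\frac12$,
\begin{equation}\label{eq: E bound}
\sum_{X\leqslant le<2X}\sum_m(1+m^\sigma)\,|b(l,e,m)E_g(s;m,e)|\ll(C_gX)^\eps q_g^{\sigma-1}.
\end{equation}
For $-1\leqslant\sigma\leqslant-\eps$,
\begin{equation}\label{eq: absolute bound}
\sum_{X\leqslant le<2X}\sum_m|b(l,e,m)|\sum_{c\geqslant1}|\rho_g(cm,e)|c^\sigma\ll(C_gX)^\eps q_g^{\sigma-1}.
\end{equation}
\end{lem}

\begin{proof}
For $p\nmid q_g$,
\begin{equation}\label{eq: E00}
E_p(s;0,0)=1+\big((1-p^{-2})L_p-1\big)p^{s-1}+L_p\,p^{2s-4},
\end{equation}
which is $1+O(p^{-5/4})$ when $\sigma\leqslant\frac12$. In general $E_p(s;i,j)$ equals $p^{-i}p^{(s-1)\max(a-i,0)}$ times a polynomial in $p^{s-1}$ of degree at most two, with coefficients $O((j+1)p^{2\theta j})$. Hence
\[
E_g(s;m,e)\ll(C_gme)^\eps\frac{e^{2\theta}}m\Big(\frac{q_g}{(q_g,m)}\Big)^{\sigma-1}.
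\]
By \eqref{eq: rho bound}, the sum over $c$ in \eqref{eq: absolute bound} satisfies the same bound.

Now $(1+m^\sigma)m^{-1}(q_g,m)^{1-\sigma}\leqslant2(q_g,m)$. We apply \eqref{eq: b bound} and then sum over $l$, which is a multiple of $\operatorname{rad}(e)$ in a dyadic interval. Both claims follow from
\[
\sum_{e\geqslant1}\frac{e^{2\theta}(q_g,\operatorname{rad}(e))}{e\operatorname{rad}(e)}\ll q_g^\eps.\qedhere
\]
\end{proof}

By \eqref{eq: E bound}, the series
\begin{equation}\label{eq: H}
H_g(s)=\sum_{l,e,m}b(l,e,m)(le)^{-s}E_g(s;m,e)=\frac1{\mathcal L_g}\prod_pH_p(s)
\end{equation}
converges absolutely for $0<\sigma\leqslant\frac12$. With $u=p^{-1-s}$, its local factors are
\begin{equation}\label{eq: Hp}
\begin{split}
H_p(s)={}&(1-u)E_p(s;0,0)-\frac u{p^2-1}\big(E_p(s;1,0)-E_p(s;2,0)\big)\\
&-\sum_{j\geqslant1}u^{j+1}\big(E_p(s;0,j)-E_p(s;1,j)\big).
\end{split}
\end{equation}
For $g=h$ we define
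\begin{equation}\label{eq: A}
A_h(s)=\prod_p\frac{H_p(s)}{(1-p^{-1-s})L_p(2-s,\Sym^2h)},
\end{equation}
so that \eqref{eq: H} agrees with \eqref{eq: gamma}.

\begin{lem}\label{lem: A}
The product \eqref{eq: A} converges absolutely and is bounded for $0\leqslant\sigma\leqslant\frac65$. Moreover $H_h(1)=\mathfrak m$.
\end{lem}

\begin{proof}
Each factor is holomorphic and bounded in this strip. Let $p\nmid q_h$. Since $|u|(1+p^{\sigma-1})\leqslant2/p$, the last two terms of \eqref{eq: Hp} are $O(p^{2\theta-2})$. By \eqref{eq: E00}, both $E_p(s;0,0)$ and $L_p(2-s,\Sym^2h)$ equal
\[
1+\lambda_h(p^2)p^{s-2}+O(p^{4\theta-8/5}).
\]
As $4\theta-\frac85<-1$, this proves the first claim.

At $s=1$ the polynomial $E_p(s;i,j)$ telescopes to $p^{-i}L_p\mathbf 1_{j=0}$, for every prime $p$. Thus
\[
H_p(1)=L_p\Big(1-\frac1{p^2}-\frac1{p^4(p+1)}\Big),
\]
and $A_h(1)=\zeta(2)\mathfrak m$.
\end{proof}

\subsection{Bessel functions}

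The integral
\[
G_g(s)=2\pi i^k\int_0^\infty\mathcal J_g(x)J_{k-1}(x)x^{s-1}dx
\]
converges absolutely for $2\theta_g-1<\sigma<1$. Define $\gamma_g$ as in \eqref{eq: gamma}.

\begin{lem}\label{lem: G}
We have
\begin{equation}\label{eq: G zeta}
G_g(s)\zeta(1-s)=2\pi^{2-s}\zeta(s)\gamma_g(s).
\end{equation}
The value $G_g(0)$ is $\frac{2\pi^2}{k-1}$ if $g$ is holomorphic of weight $k$, and is $0$ otherwise. For $2\theta_g-1+\eps\leqslant\sigma\leqslant\frac12$,
\begin{equation}\label{eq: G bound}
G_g(s)\ll(1+|s|)^6(1+|t_g|)^{2\sigma-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $J_\nu$ be one of the Bessel functions occurring in $\mathcal J_g$. The Weber--Schafheitlin integral \cite[6.574.2]{GR} and the reflection formula give
\[
\int_0^\infty J_\nu(x)J_{k-1}(x)x^{s-1}dx=\frac{2^{s-1}}\pi\Gamma(1-s)\sin\Big(\frac{\pi(k-1+s-\nu)}2\Big)\gamma_g(s).
\]
For each type of $g$ this yields
\[
G_g(s)=2^{s+1}\pi\,\Gamma(1-s)\sin(\pi s/2)\,\gamma_g(s).
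\]
Then \eqref{eq: G zeta} is the functional equation of $\zeta$.

We may write $\gamma_g(s)=\prod_{j=1}^2\Gamma(\mu_j+\frac s2)/\Gamma(\mu_j+1-\frac s2)$. In the non-holomorphic case $\mu_j=\frac{k-1}2\pm it_g$. In weight $\kappa$ we can take $\mu_1=\frac{k+\kappa}2-1$ and $\mu_2=\frac{|k-\kappa|}2$, by the reflection formula. So $\gamma_g$ has a pole in $\sigma>2\theta_g-1$ only when $\kappa=k$. That pole is at $s=0$, with residue $\frac2{k-1}$. This gives $G_g(0)$. The bound follows from Stirling's formula and the inequality $1+|\mu_j+\frac s2|\gg(1+|t_g|)/(1+|s|)$.
\end{proof}

\subsection{A zero density estimate}

For cuspidal $g$, let $\mathcal N_g(\sigma,T)$ be the number of zeros $\beta+i\tau$ of $L(s,g\otimes h)$ with $\beta\geqslant\sigma$ and $|\tau|\leqslant T$. We use two deep results. Michel and Venkatesh \cite[Theorem 1.2]{MV} proved that for an absolute constant $\delta_0>0$,
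\begin{equation}\label{eq: subconvexity}
L(\tfrac12+it,g\otimes h)\ll\big(C_g(1+|t|)^2\big)^{\frac12-\delta_0}.
\end{equation}
Humphries and Thorner \cite[Theorem 1.1]{HT} (see also \cite{PT}) proved that for an absolute constant $c_0\geqslant2$ and all $R,T\geqslant2$,
\begin{equation}\label{eq: HT}
\sum_{g\in\F(R)}\mathcal N_g(\sigma,T)\ll(RT)^{c_0(1-\sigma)+\eps}.
\end{equation}

\begin{prop}\label{prop: density}
There are absolute constants $0<\delta\leqslant\frac15$ and $B\in\mathbb N$ such that, for $\frac23\leqslant\sigma\leqslant1$ and $R,T\geqslant2$,
\[
\sum_{g\in\F(R)}\mathcal N_g(\sigma,T)\ll R^{1-\delta+4(1-\sigma)}T^B .
\]
\end{prop}

\begin{proof}
For $1-\sigma\leqslant1/(2c_0)$ this follows from \eqref{eq: HT}. It is therefore enough to prove
\begin{equation}\label{eq: Carlson}
\sum_{g\in\F(R)}\mathcal N_g(\sigma,T)\ll R^{1+4(1-\delta_0)(1-\sigma)+\eps}T^{O(1)}.
\end{equation}
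We use the classical method of Bohr, Landau and Carlson.

Let $\alpha_p^{\pm1}$ be the Satake parameters of $h$ at $p\nmid q_h$. Removing the Euler factors at $q_h$ from $L(s,g\otimes h)$ gives
\[
Z_g(s)=\prod_{p\nmid q_h}\prod_\pm\big(1-\lambda_g(p)\alpha_p^{\pm1}p^{-s}+\mathbf 1_{p\nmid q_g}\alpha_p^{\pm2}p^{-2s}\big)^{-1}.
\]
For $g\in\F(R)$ this function is entire, satisfies \eqref{eq: subconvexity}, and vanishes at the zeros to be counted. Let $D_g(s)$ be the Dirichlet series of $1/Z_g(s)$ truncated to $n\leqslant R$. Put $F_g=1-Z_gD_g$. The coefficients of $F_g$ are supported on $n>R$.

Let $\alpha^*$ be completely multiplicative, with $\alpha^*(p)=\max_\pm|\alpha_p^{\pm1}|$ for $p\nmid q_h$ and $\alpha^*(p)=0$ otherwise. Since $\alpha^*(p)^2\leqslant\min(1+\lambda_h(p)^2,p^{2\theta})$, Rankin--Selberg theory gives $\sum_{n\leqslant X}\alpha^*(n)^2\ll X^{1+\eps}$. By the Hecke relations, the $n$-th coefficient of each of $Z_g$, $D_g$ and $F_g$ has the form
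\[
c_g(n)=\sum_{n_1n_2^2=n}z(n_1,n_2)\lambda_g(n_1),\qquad z(n_1,n_2)\ll n^\eps\alpha^*(n),
\]
where $z$ depends on $g$ only through $q_g$.

Let $\|\cdot\|$ be the $\ell^2$-norm over $g\in\F(R)$. We apply Minkowski's inequality in $n_2$, then \eqref{eq: LS} at each level, and use $\sum_{n_2\leqslant X}\alpha^*(n_2)^2/n_2\ll X^\eps$. This gives
\[
\Big\|\sum_{X\leqslant n<2X}c_g(n)n^{-s}\Big\|^2\ll(RX)^\eps R(R+X)X^{1-2\sigma}.
\]
Hence $\|F_g(s)\|^2\ll R^{1+\eps}$ for $\sigma\geqslant1+\eps$, and $\|D_g(s)\|^2\ll R^{2+\eps}$ for $\sigma=\frac12$. By \eqref{eq: subconvexity}, the latter implies $\|F_g(s)\|^2\ll R^{3-2\delta_0+\eps}|s|^2$ for $\sigma=\frac12$. Apply the Phragm\'en--Lindel\"of principle to $\sum_gw_gF_g(s)$, for arbitrary $w$ with $\|w\|=1$. We obtain
\begin{equation}\label{eq: F bound}
\|F_g(s)\|^2\ll R^{1+4(1-\delta_0)\max(1-\sigma,0)+\eps}|s|^{O(1)}\qquad(\sigma\geqslant\tfrac12).
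\end{equation}

The function $1-F_g^2$ is divisible by $Z_g$, and $\log|1-F_g^2|\leqslant|F_g|^2$. Choose an absolute constant $\sigma_0\geqslant2$ so that $|F_g|\leqslant\frac12$ on the line $\Re s=\sigma_0$. On that line $-\log|1-F_g^2|\leqslant2|F_g|^2$. Apply Jensen's formula to $1-F_g^2$ on the circle with centre $\sigma_0+it_0$ and radius $\sigma_0-\sigma+\eps$. The number of zeros with $\beta\geqslant\sigma$ and $|\tau-t_0|\leqslant\eps/2$ is then bounded by a constant times the sum of $|F_g(\sigma_0+it_0)|^2$ and the mean of $|F_g|^2$ on the circle. Summing over $g$ by \eqref{eq: F bound}, and over $O(T)$ values of $t_0$, proves \eqref{eq: Carlson}.
\end{proof}

By partial summation, Proposition \ref{prop: density} implies
\begin{equation}\label{eq: zero sum}
\sum_{g\in\F(R)}\ \sum_{\beta\geqslant2/3}\frac{R^{-4(1-\beta)}}{(1+|\tau|)^{B+2}}\ll R^{1-\delta+\eps},
\end{equation}
where the inner sum is over the zeros of $L(s,g\otimes h)$.

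\subsection{Sums over primes}

Fix a compact interval $I\subset(0,\infty)$ containing the support of $\Phi$. For a smooth function $V$ supported in $I$, put $\|V\|_*=\max_{j\leqslant B+2}\|V^{(j)}\|_\infty$. For large $N$ let
\[
P_g(V)=\frac1N\sum_p\lambda_g(p)\lambda_h(p)V\Big(\frac pN\Big)\log p .
\]

\subsubsection{Cusp forms}
For cuspidal $g$, the explicit formula \cite[\S5.5]{IK} gives
\begin{equation}\label{eq: explicit}
P_g(V)-\mathbf 1_{g=h}\int_0^\infty V(y)\,dy\ll\|V\|_*\Big(\sum_{\beta\geqslant2/3}\frac{N^{\beta-1}}{(1+|\tau|)^{B+2}}+C_g^\eps N^{-\frac7{25}}\Big).
\end{equation}
The last term covers the gamma factors, the remaining zeros and the higher prime powers; note that $\frac12-2\theta>\frac7{25}$. We have used that there are $O(\log(C_g(2+|t|)))$ zeros with $|\tau-t|\leqslant1$.

There are no zeros with $\beta=1$ \cite{Shd}. So for fixed $g$ the bracket in \eqref{eq: explicit} tends to $0$ as $N\to\infty$, by dominated convergence. The case $g=h$, applied with a larger interval, also shows that
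\begin{equation}\label{eq: RS primes}
\sum_{p\asymp N}\lambda_h(p)^2\log p\ll N .
\end{equation}

\subsubsection{Eisenstein series}
Here the large sieve is enough.

\begin{lem}\label{lem: Eis}
Let $R\geqslant2$. Suppose that $V_g$ depends measurably on $g$ and that $\|V_g\|_*\leqslant1$. Then
\[
\int_{\substack{g\text{ \rm Eisenstein}\\ C_g\leqslant R}}|P_g(V_g)|\,dg\ll R^{\frac12+\eps}+R^{\frac54}N^{-\frac12+\eps}.
\]
\end{lem}

\begin{proof}
For coefficients supported on primes $p\asymp N$, and for $X\geqslant1$, Gallagher's large sieve \cite{Gal} gives
\[
\sum_{r\leqslant X}\ \sideset{}{^\star}\sum_{\chi\bmod r}\int_{-X}^X\Big|\sum_pa_p\chi(p)p^{it}\Big|^2dt\ll\Big(N\frac{\log2X}{\log N}+X^3\Big)\sum_p|a_p|^2 .
\]
For $X>N^{1/10}$ this is the usual hybrid inequality \cite[Theorem 3]{Gal}. For smaller $X$ it follows from \cite[Theorem 4]{Gal}, applied with moduli up to $N^{1/5}$, which carries the weight $\log(N^{1/5}/r)$ on the left.

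We remove the dependence of $V_g$ on $g$ by Mellin inversion, using $\widetilde V_g(iw)\ll(1+|w|)^{-2}$. Take $X=R^{1/2}$ and $a_p=\lambda_h(p)p^{-iw}\log p$ for $p/N\in I$. By \eqref{eq: RS primes}, $\sum|a_p|^2\ll N\log N$. The domain of integration has measure $\ll\sum_{r\leqslant X}r\cdot X/r\ll R$. The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: transition}}\label{sec: proof}

\subsection{A spectral expansion of the first moment}

Let $Q$ be large and set
\[
N=Q^2,\qquad Y=Q^{\frac12}=N^{\frac14},\qquad C=Q^{\frac74}.
\]
For any $0<\eta\leqslant\frac12$ define
\begin{equation}\label{eq: W infinity}
W_g^\infty(y)=\frac1{2\pi i}\int_{(\eta)}\widetilde\Psi(s)G_g(s)\zeta(1-s)H_g(s)(4\pi\sqrt y)^{-s}ds .
\end{equation}
This depends on neither $\eta$ nor $Q$.

\begin{prop}\label{prop: expansion}
There are smooth functions $W_g$, depending on $Q$, such that for all primes $n$ with $n/N\in I$,
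\begin{equation}\label{eq: expansion}
\K(n)=\int W_g\Big(\frac nN\Big)\lambda_g(n)\,dg+O\big(Q^{-\frac19}\big).
\end{equation}
They vanish unless $q_g\leqslant Q^3$. For $y\in I$ and $j\geqslant0$ they satisfy, uniformly in $Q$,
\begin{equation}\label{eq: W bound}
W_g^{(j)}(y)\ll_jC_g^{-1+\eps}\min(1,Y/C_g)^{1-2\theta_g}.
\end{equation}
For fixed $g$, we have $W_g\to W_g^\infty$ in $C^\infty(I)$ as $Q\to\infty$.
\end{prop}

It is essential that \eqref{eq: W bound} contains no factor $Q^\eps$, because for a single $g$ we have no power saving in the sum over primes.

We prove the proposition in \S\S\ref{sec: K2}--\ref{sec: small}. Write $\K=\K_1+\K_2$, where $\K_1$ consists of the terms of \eqref{eq: K sieved} with $le\leqslant Y$, and $\K_2$ of those with $le>Y$. Put $y=n/N$.

\subsection{Treating $\K_2$}\label{sec: K2}

We leave this part on the spectral side. Thus $\K_2(n)=\sum_fW_{2,f}\lambda_f(n)$, with
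\[
W_{2,f}=\frac{2\pi^2}{k-1}\sum_{le>Y}\sum_mb(l,e,m)\sum_{d\equiv0\,(m)}\Psi\Big(\frac{ld}Q\Big)\rho_f(d,e).
\]
Set $W_{2,g}=0$ if $g$ is not holomorphic of weight $k$.

Since $q_f\mid d$, only $l\ll Q/q_f$ contribute. By \eqref{eq: rho bound} and Deligne's bound, the sum over $d$ is $O((Qe)^\eps/q_f)$. Rankin's trick gives
\[
\sum_{e\mid l^\infty,\ e>Y/l}e^{-1+\eps}\ll Q^\eps\min(1,l/Y).
\]
Using \eqref{eq: b bound} and $Q=Y^2$, we obtain
\begin{equation}\label{eq: W2 bound}
W_{2,f}\ll\frac{Q^\eps}{q_f}\sum_{l\ll Q/q_f}\min\Big(\frac1l,\frac1Y\Big)\ll\frac{Q^\eps}{q_f}\min\Big(1,\frac Y{q_f}\Big).
\end{equation}

\subsection{Treating $\K_1$}

\subsubsection{Application of Petersson's formula}
We insert the right side of \eqref{eq: Petersson}. There is no diagonal term, as $n$ is prime. Also $(n,e)=1$. By Weil's bound and $|J_{k-1}(x)|\leqslant x$, the terms with $c>C$ contribute
\[
\ll Q^\eps\sum_{le\leqslant Y}\frac1{le}\sum_{d\asymp Q/l}\ \sum_{c>C}\frac{eQ}{(cd)^{3/2-\eps}}\ll Q^\eps\Big(\frac{QY}C\Big)^{\frac12}=Q^{-\frac18+\eps}.
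\]

\subsubsection{Application of Kuznetsov's formula}
Fix $c\leqslant C$. As $d$ runs over the multiples of $m$, the modulus $cd$ runs over the multiples of $cm$. Both $c$ and $m$ are smaller than $n$, so $(n,cm)=1$. We may therefore apply \eqref{eq: Kuznetsov} at level $cm$, with the compactly supported test function
\[
\phi(x)=2\pi i^kJ_{k-1}(x)\,\Psi\Big(\frac{4\pi le\sqrt y}{cx}\Big).
\]
After Mellin inversion of $\Psi$ we obtain \eqref{eq: expansion}, with $W_g=W_{1,g}+W_{2,g}$ and
\begin{equation}\label{eq: W1}
\begin{split}
W_{1,g}(y)=\sum_{le\leqslant Y}\sum_m&b(l,e,m)\sum_{c\leqslant C}\rho_g(cm,e)\\
&\times\frac1{2\pi i}\int_{(\sigma)}\widetilde\Psi(s)G_g(s)\Big(\frac c{4\pi le\sqrt y}\Big)^sds .
\end{split}
\end{equation}
Here $\sigma$ is any number with $2\theta_g-1<\sigma<1$. Since $cm\leqslant CY^2<Q^3$, the claim about the support of $W_g$ follows.

Take $\sigma=-\alpha$, with $\alpha=\eps$ or $\alpha=1-2\theta_g-\eps$. By \eqref{eq: absolute bound} and \eqref{eq: G bound},
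\[
W_{1,g}(y)\ll(QC_g)^\eps C_g^{-1}(Y/C_g)^\alpha .
\]
Differentiation in $y$ only introduces a polynomial in $s$, which is absorbed by the rapid decay of $\widetilde\Psi$. The same remark applies to the estimates below. Together with \eqref{eq: W2 bound}, this proves \eqref{eq: W bound} when $C_g>Q^{1/4}$, since $Q^\eps$ is then absorbed by $C_g^\eps$.

\subsection{Forms of small conductor}\label{sec: small}

Now let $C_g\leqslant Q^{1/4}$, and fix $0<\eta<\frac14$. Each of $W_{1,g}$ and $W_{2,g}$ contains a polar term, and the two cancel. A cancellation of this kind occurs in Heath-Brown's quadratic large sieve \cite{HB} and in Young's large sieve for Eisenstein series \cite{You}. Put
\[
\mathcal R_g=\widetilde\Psi(0)G_g(0)\sum_{le\leqslant Y}\sum_mb(l,e,m)E_g(0;m,e).
\]

\subsubsection{The polar term of $W_{1,g}$}
Take $\sigma=-\frac12$ in \eqref{eq: W1} and extend the sum to all $c$. For $c>C$ we have $c^{-1/2}\leqslant C^{-1/2+\eps}c^{-\eps}$. By \eqref{eq: absolute bound} and \eqref{eq: G bound}, the extension costs $O(Q^\eps(Y/C)^{1/2}C_g^{-1})$.

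We evaluate the complete sum by \eqref{eq: E} and move the contour to $\sigma=\eta$. We cross only the pole of $\zeta(1-s)$ at $s=0$. Its residue is $-1$, so it contributes $+\mathcal R_g$.

On the new line we remove the condition $le\leqslant Y$. By \eqref{eq: E bound} and \eqref{eq: G bound}, this costs $O(Y^{-\eta/2}C_g^{-1+2\eta})$. Hence
\begin{equation}\label{eq: W1 small}
W_{1,g}(y)=W_g^\infty(y)+\mathcal R_g+O\big(Q^{-\frac\eta4}C_g^{-1+2\eta}\big).
\end{equation}
The same two bounds give $W_g^\infty(y)\ll C_g^{-1+2\eta}$.

\subsubsection{The polar term of $W_{2,g}$}
If $g$ is not holomorphic of weight $k$, then $W_{2,g}=0$, and $\mathcal R_g=0$ by Lemma \ref{lem: G}. So let $g=f$. Without the condition $le>Y$, the sum defining $W_{2,f}$ would equal $\omega_f\Psi(q_f/Q)$, by Lemma \ref{lem: sieve}. This is zero, as $q_f\leqslant Q^{1/4}$. By Mellin inversion and \eqref{eq: E}, it follows that
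\begin{align*}
W_{2,f}=-\frac{2\pi^2}{k-1}&\sum_{le\leqslant Y}\sum_mb(l,e,m)\\
&\times\frac1{2\pi i}\int_{(1/2)}\widetilde\Psi(s)\Big(\frac Q{lm}\Big)^s\zeta(1+s)E_f(-s;m,e)\,ds .
\end{align*}
We move the contour to $\sigma=-\frac12$. Since $G_f(0)=\frac{2\pi^2}{k-1}$, the pole at $s=0$ contributes $-\mathcal R_f$. By \eqref{eq: E bound} on the line $\frac12$, the remaining integrals contribute $O(Q^\eps(Y/Q)^{1/2}q_f^{-1/2})$. Thus
\begin{equation}\label{eq: W2 small}
W_{2,f}=-\mathcal R_f+O\big(Q^{-\frac18+\eps}C_f^{-1}\big).
\end{equation}

Adding \eqref{eq: W1 small} and \eqref{eq: W2 small}, we get
\[
W_g(y)=W_g^\infty(y)+O\big(Q^{-\frac\eta4}C_g^{-1+2\eta}\big)\qquad(C_g\leqslant Q^{1/4}),
\]
and likewise for the derivatives. Since $\eta$ is arbitrarily small, this completes the proof of Proposition \ref{prop: expansion}.

\subsection{Final estimates}

Put $V_g(y)=\sqrt y\,\Phi(y)W_g(y)$. By \eqref{eq: expansion}, \eqref{eq: RS primes} and \eqref{eq: mass},
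\begin{equation}\label{eq: reduction}
\frac1N\sum_p\Phi\Big(\frac pN\Big)\mathcal A_h(p;Q)\log p=\frac Q{\K(1)}\int P_g(V_g)\,dg+O\big(Q^{-\frac19}\big).
\end{equation}
We claim that for $R\geqslant2C_h$, uniformly in $Q$,
\begin{equation}\label{eq: dyadic}
\int_{R/2<C_g\leqslant R}|P_g(V_g)|\,dg\ll R^{-\delta/100},
\end{equation}
where $\delta$ is as in Proposition \ref{prop: density}. In this range \eqref{eq: W bound} gives
\[
\|V_g\|_*\ll R^{-1+\eps}\min(1,Y/R)^{1-2\theta_g}.
\]
For a zero $\beta+i\tau$ we write $\nu=4(1-\beta)$, so that $N^{\beta-1}=Y^{-\nu}$.

\subsubsection{Eisenstein series}
We use Lemma \ref{lem: Eis}, together with $\min(1,Y/R)\leqslant(Y/R)^{3/4}$ in its second term. The contribution to \eqref{eq: dyadic} is
\[
\ll R^{-\frac12+\eps}\big(1+Y^{\frac34}N^{-\frac12+\eps}\big)\ll R^{-\frac12+\eps}.
\]

\subsubsection{Cusp forms with $R\leqslant Y$}
Here $Y^{-\nu}\leqslant R^{-\nu}$ and $N^{-7/25}\leqslant R^{-28/25}$. By \eqref{eq: explicit}, \eqref{eq: zero sum} and \eqref{eq: count}, the contribution is
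\[
\ll R^{-1+\eps}\big(R^{1-\delta}+R^{2-\frac{28}{25}}\big)\ll R^{-\delta/2}.
\]

\subsubsection{Cusp forms with $Y<R\leqslant Y^{40}$}
We use \eqref{eq: explicit} again. Apart from the factor $R^{-1+\eps}(1+|\tau|)^{-B-2}$, each zero is now weighted by $(R/Y)^{2\theta_g-1}Y^{-\nu}$.

If $\nu+2\theta_g\leqslant1+\frac\delta2$, this weight is at most
\[
(R/Y)^{\frac\delta2-\nu}Y^{-\nu}\leqslant R^{\frac\delta2-\nu}.
\]
By \eqref{eq: zero sum}, such zeros contribute $O(R^{-\delta/2+\eps})$.

If $\nu+2\theta_g>1+\frac\delta2$, the weight is at most $R^{2\theta_g-1}Y^{-\delta/2}$. The last term of \eqref{eq: explicit} corresponds to $\nu=\frac{28}{25}>1+\frac\delta2$, so it obeys the same bound. By \eqref{eq: count}, these terms contribute
\[
\ll R^{-2+\eps}Y^{-\frac\delta2}\sum_{g\in\F(R)}R^{2\theta_g}\ll R^\eps Y^{-\frac\delta2}\leqslant R^{-\frac\delta{80}+\eps}.
\]

\subsubsection{Cusp forms with $R>Y^{40}=Q^{20}$}
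Only levels $q_g\leqslant Q^3$ occur, so there are $O(Q^3R^{1+\eps})$ forms. For each of them we use the trivial bound $P_g(V_g)\ll N^{2\theta}\|V_g\|_*$. The contribution is
\[
\ll Q^3R^\eps N^{2\theta}(Y/R)^{\frac34}\ll Q^4R^{-\frac34+\eps}\ll R^{-\frac12}.
\]
This proves \eqref{eq: dyadic}.

\subsection{Conclusion}

Let $R_0\geqslant2C_h$. By \eqref{eq: dyadic}, the forms with $C_g>R_0$ contribute $O(R_0^{-\delta/100})$ to the integral in \eqref{eq: reduction}, uniformly in $Q$.

For $C_g\leqslant R_0$ we have $\|V_g\|_*\ll1$. If $g$ is an Eisenstein series, then $P_g(V_g)\ll1$ by \eqref{eq: RS primes}. Moreover $P_g(V_g)\to0$, by the explicit formula for $L(s,h\otimes\chi)$ and $L(s,h\otimes\overline\chi)$, which are entire and do not vanish on the line $\sigma=1$. By dominated convergence, the Eisenstein part tends to $0$.

There are finitely many cusp forms with $C_g\leqslant R_0$. By \eqref{eq: explicit} and the remark after it, $P_g(V_g)\to0$ for $g\ne h$, while
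\[
P_h(V_h)\longrightarrow\int_0^\infty\Phi(y)\sqrt y\,W_h^\infty(y)\,dy .
\]
We let $Q\to\infty$ and then $R_0\to\infty$. By \eqref{eq: mass}, the left side of \eqref{eq: reduction} tends to
\[
\frac1{\mathfrak m\,\widetilde\Psi(1)}\int_0^\infty\Phi(y)\sqrt y\,W_h^\infty(y)\,dy .
\]
Inserting \eqref{eq: G zeta} into \eqref{eq: W infinity} gives
\[
\sqrt y\,W_h^\infty(y)=\frac1{4\pi i}\int_{(1/2)}\widetilde\Psi(s)H_h(s)\gamma_h(s)\zeta(s)\big(4\pi^2\sqrt y\big)^{1-s}ds .
\]
Since $\mathfrak m=H_h(1)$ by Lemma \ref{lem: A}, this proves Theorem \ref{thm: main}.

It remains to prove Theorem \ref{thm: transition}. The function $L(s,\Sym^2h)$ is entire \cite{GJ}. By Lemma \ref{lem: A}, the integrand in \eqref{eq: M} is therefore holomorphic for $0<\sigma\leqslant\frac65$, apart from the pole of $\zeta(s)$ at $s=1$. It decays rapidly on vertical lines, so $M_h$ is smooth. Moving the contour to $\sigma=2\eps$ gives $M_h(y)\ll y^{1/2-\eps}$. Since $\gamma_h(1)=1$, the residue of the integrand at $s=1$ equals $1$. Moving the contour to $\sigma=\frac65$ thus gives $M_h(y)=-\frac12+O(y^{-1/10})$. \qed

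\end{document}
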